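\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{{\hat\kappa}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\Pc}{{P^c}}
\newcommand{\dn}{\partial_n}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Hper}{H^1_{\rm per}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\begin{center}
{\bf\Large Convergent Power Series for High-Contrast Bloch Waves\\[1ex]
at Resonances and throughout the Subwavelength Regime}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}
\centerline{\parbox{0.9\textwidth}{
{\bf Abstract.}\ We consider periodic Lipschitz inclusions whose material coefficient is small and of either sign. If the cell is smaller than a fixed fraction of the host wavelength, all Bloch waves are determined by a finite matrix that is given by a convergent power series. The fraction does not depend on the quasi-momentum or on the band, and no resonant frequency is excluded. At fixed wavevector, every branch of the dispersion relation is a convergent series in the cell size, including the branches that issue from Dirichlet eigenvalues of the inclusion. For a simple branch we bound the radius of convergence from below in terms of frequency, wavenumber and spectral separation, and we show that the bound is attained for balls up to a constant factor. For positive coefficient, the subwavelength band edges differ from their limits by a relative error of the order of the coefficient, uniformly in the band index.}}

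\vspace{2ex}
\noindent{\bf Key words:} high contrast, double porosity, Bloch wave, dispersion relation, radius of convergence, resonance, Rellich identity.

\vspace{2ex}
\hrule

\section{Introduction}

The purpose of this paper is to determine how far power series represent the Bloch waves of
\begin{equation}\label{helm}
\nabla\cdot a_d(x)\nabla U+\omega^2U=0,\qquad
a_d=\begin{cases}\pm d^2/\gamma&\text{in } d(P+\ZZ^n),\\ 1&\text{elsewhere.}\end{cases}
\end{equation}
Here $d$ is the period, $\gamma>0$ is fixed, and the wave speed in the host is one. The inclusion $P$ is a nonempty Lipschitz open set whose closure lies in $Q=(0,1)^n$, $n\ge2$. We assume that the host $\Pc=Q\setminus\overline P$ is connected. The positive sign models soft acoustic inclusions or dielectric rods, and the negative sign models plasmonic rods. For a wavevector $k\kk$ with $|\kk|=1$, put
\[
\rho=d/\sqrt\gamma,\quad \tau=\sqrt\gamma\,k,\quad \eta=kd=\rho\tau,\quad
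\theta=\eta\kk,\quad \delta=\pm\rho^2,\quad z=\pm\gamma\omega^2 .
\]
Thus $\theta$ is the quasi-momentum, $\delta$ is the contrast parameter, and $\delta z=(\omega d)^2$. The letters $c$ and $C$ always denote positive constants that depend only on $P$.

For positive coefficient, the limit of the spectrum as $d\to0$ was found by Hempel and Lienau \cite{HL} and by Zhikov \cite{Z}; see also Friedlander \cite{F}. It is governed by the Dirichlet eigenvalues of $P$. Those with an eigenfunction of nonzero mean are the poles of the homogenized dispersion relation. The others, which we denote by $\mu'$, give flat branches that may cross it.

Fortes, Lipton and Shipman \cite{FLS} fixed the wavevector and proved that the formal series in $\rho$ for the field and the frequency converge. Their Theorem~2 bounds the coefficients by $J^m$ up to a constant. The number $J$ is not estimated. It depends on the band, on an upper bound for $\tau$, and on the distance to the numbers $\mu'$. The series that start at a number $\mu'$ are left open in a remark at the end of their Section~3. Chen and Lipton \cite{CL} applied the same majorant method to double negative media.

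A second line of work fixes $\theta$ and expands in $\delta$. Asymptotic formulas were obtained by Ammari, Kang, Soussi and Zribi \cite{AKSZ}, and convergent series with explicit radii by Lipton and Viator \cite{LV1,LV2}. The latter were recently applied to \eqref{helm} by Jim\'enez Bola\~nos, Lipton and Viator \cite{JLV}. For $\theta\ne0$ and a Dirichlet eigenvalue $\nu$ at distance $g\le 1$ from the others, the radius obtained there is of order $|\theta|^2g/\nu^2$. These series therefore miss the layer $0<|\theta|^2\lesssim|\delta|$, in which the limiting bands are swept out. Estimates that are uniform in $\theta$ are known at finite order. Cherednichenko and Cooper \cite{CC} approximate the resolvent to order $d$, and Cherednichenko, Ershova and Kiselev \cite{CEK} to order $d^2$ for a smooth interface and bounded spectral parameter. Cooper, Kamotski and Smyshlyaev \cite{CKS} compare with the two-scale limit operator to order $d$ and deduce rates for the spectrum.

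Our results may be summarized as follows.

\smallskip
{\em Let $|\delta|+(\omega d)^2<c$. For either sign and every quasi-momentum, the Bloch waves are given by the null vectors of a finite matrix that is the sum of a convergent power series (Theorems \ref{t:main} and \ref{t:zone}). At fixed wavevector, every branch is a convergent power series in $\rho$, also when it starts at a Dirichlet eigenvalue. If its leading term $z_0$ is simple and lies at distance at least $g$ from the other leading terms, where $0<g\le1$, the radius of convergence is at least
\begin{equation}\label{R}
R=\frac{c\,g}{(1+\tau)\sqrt{1+|z_0|}}
\end{equation}
(Theorem \ref{t:cell}). If $P$ is a ball, this is the true radius, up to a fixed factor, near each of infinitely many crossings (Theorem \ref{t:cross}). For $\delta>0$, the band edges are within $C\delta(1+z)$ of their limits (Theorem~\ref{t:bands}).}

\smallskip
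The argument has four steps.
\begin{enumerate}
\item Eliminate the host exactly, keeping the amplitude of its lowest Neumann mode as an unknown.
\item Solve the problem in the inclusion modulo the modes in a frequency window of fixed length. A Rellich identity gives bounds that are uniform in the position of the window.
\item Sum a Neumann series to obtain the exact dispersion relation, and read off the power series.
\item Compute the leading part of this relation at a crossing and locate its branch points.
\end{enumerate}

{\slshape{\bfseries A remark} on sources and scope.}
The separation of one host mode goes back to \cite{F,CEK}, which use Steklov modes. The finite reduction is a Grushin problem \cite{SZ}. The use of Rellich's identity to bound the normal derivatives of a whole spectral window at once is due to Barnett and Hassell \cite{BH}, for the Dirichlet Laplacian. The analytic perturbation theory is that of Rellich and Kato \cite{K}. Unlike the constants in \cite{LV1}, ours are not evaluated numerically. At a multiple leading term we estimate the radius for the matrix, but not for the individual branches.

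\section{Cell problems and dispersion relations}

\subsection{Bloch waves in the unit cell}

Let $y=x/d$ and $\Gamma=\partial P$, and let $\nn$ point out of $P$. We write $\la\cdot,\cdot\ra$ for the duality between $H^{-1/2}(\Gamma)$ and $H^{1/2}(\Gamma)$, taken in either order and antilinear in the second slot. For $\theta\in\cB=[-\pi,\pi]^n$, let $H^1_\theta(Q)=e^{i\theta\cdot y}\Hper(Q)$, and let $H^1_\theta(\Pc)$ be the space of restrictions to $\Pc$. A Bloch wave is a nonzero $U\in H^1_\theta(Q)$ such that
\begin{equation}\label{weak}
\int_\Pc\nabla U\cdot\nabla\bar V+\delta\int_P\nabla U\cdot\nabla\bar V=\delta z\int_QU\bar V
\qquad\forall\,V\in H^1_\theta(Q).
\end{equation}
For real $\delta\neq0$, the choice $V=U$ shows that the eigenvalues $z$ are real.

\subsection{Elimination of the host}

Let $E(\theta)$ be the lowest eigenvalue of the form $\int_\Pc|\nabla U|^2$ on $H^1_\theta(\Pc)$. Let $e_\theta$ be an $L^2$-normalized eigenfunction, and put $f_\theta=e_\theta|_\Gamma$. We take $e_0=f_0=|\Pc|^{-1/2}$. Let $\mathcal W_\theta$ consist of the elements of $H^1_\theta(\Pc)$ that are $L^2$-orthogonal to $e_\theta$. For $\varphi\in H^{-1/2}(\Gamma)$ and small $p\in\CC$, define $w=W(p,\theta)\varphi\in\mathcal W_\theta$ by
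\[
\int_\Pc(\nabla w\cdot\nabla\bar V-p\,w\bar V)=\la\varphi,V\ra\qquad\forall\,V\in\mathcal W_\theta,
\]
and put $M(p,\theta)\varphi=w|_\Gamma$. Finally, let $\psi_1\in\Hper(\Pc)$ be the usual corrector. It has mean zero and satisfies $\int_\Pc(\kk+\nabla\psi_1)\cdot\nabla\bar V=0$ for all periodic $V$. Put
\[
\ell=\kk\cdot y+\psi_1,\qquad a=a(\kk)=|\Pc|^{-1}\int_\Pc|\nabla\ell|^2 .
\]
The following facts are proved in the appendix.

\begin{lemma}\label{l:host}
For $\theta\in\cB$ we have $\|e_\theta\|_{H^1(\Pc)}+\|f_\theta\|_{H^1(\Gamma)}\le C$, and $\|w\|_{H^1}\le C\|\nabla w\|_{L^2}$ on $\mathcal W_\theta$. The operator $W(p,\theta):H^{-1/2}(\Gamma)\to H^1(\Pc)$ is holomorphic in $|p|<c$, with norm at most $C$. With a suitable phase of $e_\theta$, the functions $E$, $e_\theta\in H^1(\Pc)$ and $W$ extend holomorphically and boundedly to complex $|\theta|<c$. Moreover $c\le a\le1$ and, uniformly in $\kk$,
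\begin{equation}\label{hostexp}
E(\eta\kk)=a\eta^2+O(\eta^4),\qquad e_{\eta\kk}=f_0(1+i\eta\ell)+O(\eta^2).
\end{equation}
\end{lemma}

Let $|\delta z|<c$. Write $U=u$ in $P$ and $U=\alpha e_\theta+w$ in $\Pc$, with $w\in\mathcal W_\theta$. Test \eqref{weak} with $H^1_0(P)$, with an extension of $e_\theta$, and with extensions of elements of $\mathcal W_\theta$. The last choice gives $w=-\delta W(\delta z,\theta)\dn u$. It follows that \eqref{weak} is equivalent to the system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
-\Delta u=zu\quad\text{in }P,\\[.4ex]
(t-z)\alpha+\la\dn u,f_{\bar\theta}\ra=0,\\[.4ex]
u|_\Gamma=\alpha f_\theta-\epsilon M(\epsilon z,\theta)\dn u,
\end{array}\right.
\end{equation}
taken at the {\em physical values} $\epsilon=\delta$ and $t=E(\theta)/\delta$. We shall treat $\epsilon$ and $t$ as independent complex parameters. The bar on $\theta$ makes the system holomorphic in $\theta$ near $0$. The {\em field} of a pair $(u,\alpha)$ is the function equal to $u$ in $P$ and to $\alpha e_\theta-\epsilon W(\epsilon z,\theta)\dn u$ in $\Pc$.

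\subsection{The leading-order problem}

For $t\in\RR$ and $f\in H^1(\Gamma)$, let $A(t,f)$ be the self-adjoint operator in $L^2(P)\oplus\CC$ defined by the form
\[
q(X,X')=\int_P\nabla u\cdot\nabla\bar u'+t\alpha\bar\alpha'
\]
on the pairs $X=(u,\alpha)\in H^1(P)\times\CC$ with $u|_\Gamma=\alpha f$. It is bounded below, has compact resolvent, and acts by $X\mapsto(-\Delta u,\ t\alpha+\la\dn u,f\ra)$. For $\epsilon=0$ and real $t$ and $\theta$, system \eqref{sys} is the eigenvalue problem for $A(t,f_\theta)$.

Let $\nu_1\le\nu_2\le\cdots$ be the Dirichlet eigenvalues of $P$, with real orthonormal eigenfunctions $\phi_j$, and put $m_j=\int_P\phi_j$. With sums taken over $m_j\ne0$, set
\begin{equation}\label{beta}
\psi_0=\sum_j\frac{\nu_jm_j}{\nu_j-z}\phi_j,\qquad
\beta(z)=z+\frac z{|\Pc|}\sum_j\frac{\nu_jm_j^2}{\nu_j-z}.
\end{equation}
Then $(\Delta+z)\psi_0=0$ in $P$ and $\psi_0=1$ on $\Gamma$. For real $z$ we have $\beta'(z)=1+|\Pc|^{-1}\int_P\psi_0^2$. The eigenspaces of $A(t,f_0)$ are spanned by vectors of two kinds. The first are the pairs $(\phi,0)$, where $\phi$ is a Dirichlet eigenfunction of mean zero. The second are the pairs $(f_0\psi_0,1)$, where $\beta(z)=t$. For $t=\pm\tau^2a$, this equation is the homogenized dispersion relation of \cite{Z,FLS}.

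\section{Solution of the problem in the inclusion}\label{s:incl}

Fix $\lambda,t_0\in\RR$. Let $f$ be either $0$ or one of the functions $f_\theta$, $\theta\in\cB$. Put
\[
A=A(t_0,f),\qquad K=(1+|\lambda|)^{1/2},\qquad \chi=K(K^2+|t_0|)^{-1/2}\le1 .
\]
Let $\Pi$ be the spectral projection of $A$ for the interval $(\lambda-2,\lambda+2)$. Let $\cN$ be its range, and let $D=A|_\cN$. None of our constants depends on $\dim\cN$.

On $\mathcal D=\{(u,\alpha)\in H^1(P)\times\CC:\Delta u\in L^2(P)\}$ define
\[
LX=(-\Delta u,\ t_0\alpha+\la\dn u,f\ra),\qquad [X]=u|_\Gamma-\alpha f,\qquad
GX=(K^{-1}\dn u,\ \chi^{-1}\alpha).
\]
The operator $A$ is the restriction of $L$ to $[X]=0$. The map $G$ takes values in the dual $\mathcal I^*$ of $\mathcal I=H^{1/2}(\Gamma)\times\CC$, and we put $B=G|_\cN$. For $X\in\mathcal D$ and $X'\in H^1(P)\times\CC$, Green's formula gives
\begin{equation}\label{green1}
q(X,X')=(LX,X')+\la\dn u,[X']\ra .
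\end{equation}
If also $X'\in\mathcal D$, it follows that
\begin{equation}\label{green2}
(LX,X')-(X,LX')=\la[X],\dn u'\ra-\la\dn u,[X']\ra .
\end{equation}
The dependence on frequency is controlled by the following estimate, which is proved in the appendix.

\begin{lemma}\label{l:quasi}
For $Y\in\dom A$ we have $\|GY\|_{\mathcal I^*}\le C\big(\|Y\|+K^{-1}\|(A-\lambda)Y\|\big)$. In particular, $\|B\|\le C$.
\end{lemma}

We now solve the inhomogeneous problem modulo $\cN$.

\begin{lemma}\label{l:grushin}
Let $|z-\lambda|\le1$, $\xi\in\cN$ and $(h,s)\in\mathcal I$, and put $\iota=(Kh,\chi s)$. There is a unique $X\in\mathcal D$ such that
\[
[X]=h,\qquad \Pi X=\xi,\qquad (L-z)X+(0,s)\in\cN .
\]
It has the form $X=\xi+S(z)\iota$, with $S$ holomorphic in $z$, and
\begin{equation}\label{resid}
(L-z)X+(0,s)=(D-z)\xi+B^*\iota .
\end{equation}
With $T=GS$, we have $\|S(z)\iota\|+\|T(z)\iota\|\le C\|\iota\|$ and $T(z)^*=T(\bar z)$.
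\end{lemma}

\begin{proof}
If $[X]=h$ and $Y\in\dom A$, then \eqref{green2} gives, for every complex $z$,
\begin{equation}\label{green3}
\big((L-z)X+(0,s),Y\big)=\big(X,(A-\bar z)Y\big)+\la\iota,GY\ra .
\end{equation}
Taking $Y\in\cN$ proves \eqref{resid}. Uniqueness holds because $A-z$ is invertible on $\cN^\perp$.

For existence, first put $z_*=\lambda+iK$ and solve
\[
(L-z_*)X_*+(0,s)=0,\qquad [X_*]=h .
\]
This is done by subtracting a harmonic extension of $h$ and applying $(A-z_*)^{-1}$. Let $Y=(A-\bar z_*)^{-1}X_*$. Then $K\|Y\|\le\|X_*\|$ and $\|(A-\lambda)Y\|\le\|X_*\|$, so $\|GY\|\le CK^{-1}\|X_*\|$ by Lemma~\ref{l:quasi}. Identity \eqref{green3} reads $\|X_*\|^2=-\la\iota,GY\ra$. Hence
\begin{equation}\label{Xstar}
\|X_*\|\le CK^{-1}\|\iota\| .
\end{equation}
Write $X_*=(u_*,\alpha_*)$. The standard bound for the Dirichlet problem, together with $|z_*|\le2K^2$, gives
\[
\|\dn u_*\|_{H^{-1/2}}\le C\big(\|u_*\|_{H^{1/2}(\Gamma)}+\|\Delta u_*\|_{L^2}\big)\le CK\|\iota\| .
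\]
The scalar component of the equation then gives $(K^2+|t_0|)|\alpha_*|\le CK\|\iota\|+|s|$. Multiplying by $\chi K^{-2}$, we find $\chi^{-1}|\alpha_*|\le C\|\iota\|$. Thus $\|GX_*\|\le C\|\iota\|$.

The required solution is $X=\xi+X_*+Y_*$, where
\[
Y_*=-\Pi X_*+(z-z_*)(A-z)^{-1}(1-\Pi)X_*\in\dom A .
\]
On $\cN^\perp$ we have $\|(A-z)^{-1}\|\le1$ and $\|(A-\lambda)(A-z)^{-1}\|\le2$. Since $|z-z_*|\le2K$, estimate \eqref{Xstar} gives $\|Y_*\|+\|(A-\lambda)Y_*\|\le C\|\iota\|$. Lemma~\ref{l:quasi} now gives $\|GY_*\|\le C\|\iota\|$. This proves the bounds, and holomorphy is clear from the formula.

Finally, apply \eqref{green2} to $X=S(z)\iota$ and $X'=S(\bar z)\iota'$. Both are orthogonal to $\cN$, so the left side equals $\alpha\bar s'-s\bar\alpha'$. After rearrangement the identity is $\la\iota,GX'\ra=\la GX,\iota'\ra$.
\end{proof}

\section{Convergence of the power series}

\subsection{An exact dispersion relation}

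Fix $\lambda,t_0\in\RR$ and $\theta_0\in\cB$, and use the notation of Section~\ref{s:incl} with $f=f_{\theta_0}$. If $\theta_0=0$, we let $\theta$ vary in $\CC^n$. Otherwise we keep $\theta=\theta_0$. The size of the perturbation is
\begin{equation}\label{sigma}
\sigma=K^2|\epsilon|+K|\theta-\theta_0|+\chi^2|t-t_0| .
\end{equation}
For a simple eigenvalue $z_0$ of $A$, let $g$ be the smaller of $1$ and the distance from $z_0$ to the other eigenvalues.

\begin{theorem}\label{t:main}
On the set $\sigma<c$, $|z-\lambda|\le1$, there are holomorphic functions $\Sigma:\cN\to\cN$ and $\cU:\cN\to H^1(Q)$ of $(\epsilon,t,\theta,z)$ with
\[
\|\Sigma\|\le C\sigma,\qquad \|\cU\|\le CK,
\]
such that $H=D-z+\Sigma$ has the following properties.
\begin{enumerate}
\item The map $X\mapsto\Pi X$ is a bijection from the solutions of \eqref{sys} onto $\ker H$. The field of the solution corresponding to $\xi$ is $\cU\xi$.
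\item For real $(\epsilon,t,\theta,z)$, the matrix $H$ is Hermitian. If also $|z-\lambda|\le1/2$, the order of $z$ as a zero of $\det H$ equals $\dim\ker H$.
\item Let $\lambda=z_0$ be a simple eigenvalue of $A$ with unit eigenvector $X_0$. For $\sigma<cg$, the function $\det H$ has exactly one zero in $|z-z_0|\le g/2$. This zero and its null vector $\xi$, normalized by $(\xi,X_0)=1$, are holomorphic in $(\epsilon,t,\theta)$, and $\|\xi\|\le2$.
\end{enumerate}
\end{theorem}

\begin{proof}
System \eqref{sys} says that $(L-z)X+(0,s)=0$ and $[X]=h$, where
\[
h=\alpha(f_\theta-f)-\epsilon M\dn u,\qquad s=(t-t_0)\alpha+\la\dn u,f_{\bar\theta}-f\ra .
\]
In the notation of Lemma~\ref{l:grushin}, these two formulas read $\iota=FGX$, with
\[
F=\begin{pmatrix}-K^2\epsilon M(\epsilon z,\theta)&K\chi(f_\theta-f)\\
K\chi\la\,\cdot\,,f_{\bar\theta}-f\ra&\chi^2(t-t_0)\end{pmatrix}:\ \mathcal I^*\to\mathcal I .
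\]
We have $|\epsilon z|\le\sigma$ and $|\theta-\theta_0|\le\sigma$. By Lemma~\ref{l:host}, $F$ is holomorphic and $\|F\|\le C\sigma$. Choose $c$ so small that $\|FT\|\le1/2$.

Put $\xi=\Pi X$. By Lemma~\ref{l:grushin}, $X$ solves \eqref{sys} exactly when
\[
X=\xi+S\iota,\qquad \iota=F(B\xi+T\iota),\qquad (D-z)\xi+B^*\iota=0 .
\]
The middle equation has the unique solution $\iota=(1-FT)^{-1}FB\xi$. The last equation then becomes $H\xi=0$, with
\begin{equation}\label{Sigma}
\Sigma=B^*(1-FT)^{-1}FB=\sum_{m\ge0}B^*F(TF)^mB .
\end{equation}
This proves statement 1 and the bound on $\Sigma$.

For arbitrary $\xi\in\cN$, define $\iota$ and $X$ by the same formulas, and let $\cU\xi$ be the field of $X$. Its traces on the two sides of $\Gamma$ agree, because $\iota=FGX$. We have $\|X\|+\|GX\|\le C\|\xi\|$. Hence the host part is bounded in $H^1(\Pc)$ by $C\|\xi\|$, and $\|\dn u\|_{H^{-1/2}}\le CK\|\xi\|$. By \eqref{resid}, $\|(\Delta+z)u\|\le C\|\xi\|$. Integration by parts now gives $\|\nabla u\|^2\le CK^2\|\xi\|^2$.

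For real parameters, $F$ and $T$ are symmetric, and so is \eqref{Sigma}. Cauchy's estimate gives $\|\partial_z\Sigma\|\le C\sigma\le1/2$ for $|z-\lambda|\le1/2$. Let $z_1$ be a real zero, and split $\cN$ into the kernel and the range of $H(z_1)$. The block of $H(z)$ on the kernel is $z-z_1$ times a matrix that is invertible at $z_1$. The off-diagonal blocks are $O(z-z_1)$, and the remaining block is invertible. This proves statement 2.

In statement 3 we may assume $\|\Sigma\|\le g/4$. On the circle $|z-z_0|=g/2$ we have $\|(D-z)^{-1}\|\le2/g$. So $D-z+r\Sigma$ is invertible there for $0\le r\le1$. By the argument principle, $\det H$ has one zero inside the circle. It is simple, and hence holomorphic in the parameters. Throughout the disk, the block of $H$ on $X_0^\perp$ has an inverse of norm at most $4/g$. Solving for the component of $\xi$ in $X_0^\perp$ shows that this component is holomorphic and has norm at most $1$.
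\end{proof}

\subsection{Series in the contrast over the whole Brillouin zone}

In \cite{FLS}, the ratio $|\theta|^2/|\delta|=\tau^2$ is held fixed during the expansion. Its counterpart on all of $\cB$ is $t=E(\theta)/\delta$. We hold $\theta$ and $t$ fixed, expand in $\epsilon$, and evaluate at $\epsilon=\delta$.

\begin{theorem}\label{t:zone}
Let $\theta\in\cB$ and $t,\lambda\in\RR$, and let $A=A(t,f_\theta)$. For $|z-\lambda|\le1$,
\[
\Sigma=\sum_{m\ge1}\epsilon^m\Sigma_m(z),\qquad \cU=\sum_{m\ge0}\epsilon^m\cU_m(z),\qquad
\|\Sigma_m\|\le(CK^2)^m,\quad \|\cU_m\|\le CK(CK^2)^m .
\]
Suppose that $\delta\ne0$ is real, $t=E(\theta)/\delta$ and $(1+|\lambda|)|\delta|<c$. Then the series converge at $\epsilon=\delta$. The Bloch waves with $|z-\lambda|\le1$ are precisely the functions $\cU\xi$ with $0\neq\xi\in\ker(D-z+\Sigma)$.

If $\lambda=z_0$ is a simple eigenvalue of $A$, the eigenvalue and its field are themselves power series in $\epsilon$, with radius at least $cg/(1+|z_0|)$.
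\end{theorem}

\begin{proof}
Apply Theorem~\ref{t:main} with $t_0=t$ and $\theta_0=\theta$, so that $\sigma=K^2|\epsilon|$. The bounds on the coefficients are Cauchy's estimates.
\end{proof}

\noindent{\bf Remark on series in $\delta$ alone.}
For fixed $\theta\in\cB\setminus\{0\}$, one can instead eliminate $\alpha$ from \eqref{sys}. The boundary condition becomes $u|_\Gamma=-\delta\widetilde M\dn u$, where
\[
\widetilde M=M+(E(\theta)-\delta z)^{-1}\la\,\cdot\,,f_\theta\ra f_\theta .
\]
Its norm is at most $C/E(\theta)$ for $|\delta z|\le cE(\theta)$. Repeat the proof of Theorem~\ref{t:main} with $f=0$, $t_0=\lambda+3$ and $F=\mathrm{diag}(-K^2\delta\widetilde M,0)$. At a simple Dirichlet eigenvalue $\nu$, this gives the radius $cE(\theta)g/(1+\nu)$ for the series of \cite{LV1}. Since $E(\theta)\ge c|\theta|^2$, it gains a factor of order $\nu$ over the radius quoted in the introduction.

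\subsection{Series in the cell size}

Now fix $\tau\ge0$, $\kk$ and the sign of the coefficient, and put
\begin{equation}\label{path}
\epsilon=\pm\rho^2,\qquad \theta=\rho\tau\kk,\qquad t=\pm\rho^{-2}E(\rho\tau\kk),\qquad t_0=\pm\tau^2a .
\end{equation}
By \eqref{hostexp}, $t$ is holomorphic at $\rho=0$. For small real $\rho\ne0$, these are physical values.

\begin{theorem}\label{t:cell}
Let $z_0$ be any eigenvalue of $A(t_0,f_0)$, let $N$ be its multiplicity, and let $K=(1+|z_0|)^{1/2}$.
\begin{enumerate}
\item For $|z-z_0|\le1$, the functions $\Sigma$ and $\cU$ are power series in $\rho$ with radius at least $c/(K(1+\tau))$.
\item For small real $\rho\ne0$, exactly $N$ Bloch eigenvalues lie near $z_0$, counted with multiplicity. They are given by $N$ convergent power series in $\rho$. They have $N$ linearly independent Bloch waves whose periodic factors are power series converging in $\Hper(Q)$.
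\item If $N=1$, the eigenvalue $\sum z_m\rho^m$ and the periodic factor $\sum v_m\rho^m$ of its Bloch wave converge for $|\rho|<R$, with $R$ given by \eqref{R}. For $m\geq1$,
\[
|z_m|\le gR^{-m},\qquad \|v_m\|_{H^1(Q)}\le CKR^{-m},
\]
and $z_m=0$ if $m$ is odd.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{t:main} with $\lambda=z_0$ and $\theta_0=0$. Put $r=K(1+\tau)|\rho|$ and assume $r<c$. By \eqref{hostexp}, $|t-t_0|\le C\tau^4|\rho|^2$. Since $a\ge c$, we also have $\chi^2\tau^2\le CK^2$. Therefore
\[
\sigma\le K^2|\rho|^2+K\tau|\rho|+CK^2\tau^2|\rho|^2\le Cr .
\]
This proves statement 1. With statement 3 of Theorem~\ref{t:main} and Cauchy's estimates, it also proves the bounds in statement 3, since the factor $e^{-i\theta\cdot y}$ is holomorphic and bounded. Complex conjugation in \eqref{weak} replaces $\theta$ by $-\theta$. So for $N=1$ the eigenvalue is an even function of $\rho$.

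For statement 2, note that $\det H$ has a zero of order $N$ at $z_0$ when $\rho=0$. By the Weierstrass preparation theorem, its $N$ zeros near $z_0$ are convergent Puiseux series in $\rho$. For small real $\rho\ne0$, all of these zeros are Bloch eigenvalues and hence are real. We now use Rellich's argument \cite[Ch.~II, \S6]{K}. A Puiseux series whose determinations are all real for both signs of $\rho$ contains only integer powers. The zeros are therefore holomorphic in $\rho$. Their orders are their multiplicities as eigenvalues, by statement 2 of Theorem~\ref{t:main}.

Let $z(\rho)$ be a branch that occurs $m$ times. The matrix $H(\rho,z(\rho))$ is holomorphic, and it is Hermitian for real $\rho$. Its kernel has dimension $m$ for small real $\rho\ne0$. By Rellich's theorem \cite[Ch.~II, \S6]{K}, such a family has holomorphic eigenvalues and a holomorphic basis of eigenvectors that is orthonormal for real $\rho$. Exactly $m$ of these eigenvalues vanish identically. Applying $\cU$ to the corresponding vectors gives the Bloch waves.
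\end{proof}

Suppose that $z_0$ is not a Dirichlet eigenvalue. Then $N=1$, and by uniqueness of the nearby eigenvalue, statement 3 describes the series of \cite{FLS}, up to the normalization of the field. Under the hypotheses of their Theorem~2, $g$ is bounded below, and $1/R$ takes the place of their constant $J$. Statement 2 covers the case $z_0=\mu'$ that they left open, for any multiplicity and in both bands and gaps.

\section{The radius of convergence near an interior eigenvalue}

Take the positive sign. Let $\mu'$ be a Dirichlet eigenvalue whose eigenfunctions all have mean zero, and suppose that $\beta(\mu')>0$. Let $\varphi_1,\dots,\varphi_m$ be a real orthonormal basis of its eigenspace. Define $\tau_*>0$ and $b\ge0$ by
\[
\tau_*^2a=t_*=\beta(\mu'),\qquad
b_j=\big(|\Pc|\beta'(\mu')\big)^{-1/2}\int_\Gamma\ell\,\dn\varphi_j,\qquad b^2=\sum_jb_j^2 .
\]
For $\tau$ near $\tau_*$, let $z_0(\tau)$ be the root of $\beta(z)=\tau^2a$ near $\mu'$. This branch crosses the flat branch $\mu'$ at $\tau=\tau_*$.

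\begin{theorem}\label{t:cross}
Assume that $b>0$.
\begin{enumerate}
\item At $\tau=\tau_*$, two of the $m+1$ branches issuing from $\mu'$ are $\mu'\pm b\eta+O(\eta^2)$. The others are $\mu'+O(\eta^2)$.
\item For $\tau\ne\tau_*$, let $R_\eta(\tau)$ be the exact radius of convergence, in the variable $\eta$, of the eigenvalue series with leading term $z_0(\tau)$. Then
\[
\lim_{\tau\to\tau_*}\frac{R_\eta(\tau)}{|z_0(\tau)-\mu'|}=\frac1{2b}.
\]
\item Let $P$ be a ball, and let $\mu'>0$ be any Neumann eigenvalue of $P$ with a radial eigenfunction. Then all the hypotheses above hold for every $\kk$, and $b\ge c\sqrt{\mu'}$. For $\tau\neq\tau_*$ sufficiently near $\tau_*$, the exact radius in $\rho$ lies between $R$ and $CR$, where $R$ is given by \eqref{R} and $C$ does not depend on $\mu'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use Theorem~\ref{t:main} with $\lambda=\mu'$, $t_0=t_*$ and $\theta_0=0$, and take $(\epsilon,t,\theta)$ from \eqref{path}. In the proof of statements 1 and 2, the $O$-terms may depend on $\mu'$. Put $g_*=z_0(\tau)-\mu'$. Then
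\[
t-t_*=\beta'(\mu')g_*+O(g_*^2+|\eta|^2),\qquad \sigma=O(|g_*|+|\eta|).
\]
An orthonormal basis of $\ker(D-\mu')$ consists of $\beta'(\mu')^{-1/2}(f_0\psi_0,1)$ and the pairs $(\varphi_j,0)$. By \eqref{Sigma}, $\Sigma=B^*FB+O(\sigma^2)$, and
\begin{equation}\label{first}
(B^*FBX,X')=-\epsilon\la M\dn u,\dn u'\ra+\alpha\la f_\theta-f_0,\dn u'\ra
+\la\dn u,f_{\bar\theta}-f_0\ra\bar\alpha'+(t-t_*)\alpha\bar\alpha' .
\end{equation}
Insert \eqref{hostexp}. In the first diagonal entry, the two terms linear in $\eta$ cancel because $\psi_0$ and $\ell$ are real. With $\mathbf b=(b_j)$, the block of $\Sigma$ on $\ker(D-\mu')$ is therefore
\[
\begin{pmatrix}g_*&-i\eta\mathbf b^T\\ i\eta\mathbf b&0\end{pmatrix}+O(g_*^2+|\eta|^2).
\]

For statement 1 we have $g_*=0$. Put $z=\mu'+\eta x$, and divide the $m+1$ rows of $H$ that belong to $\ker(D-\mu')$ by $\eta$. As $\eta\to0$, the matrix becomes block triangular, and its other diagonal block is invertible. So $\eta^{-m-1}\det H$ tends locally uniformly to a nonzero multiple of $x^{m-1}(x^2-b^2)$. The branches are holomorphic by Theorem~\ref{t:cell}, and Hurwitz's theorem identifies their slopes.

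For statement 2, put $\eta=g_*s$ and $z=\mu'+g_*x$. In the same way, as $\tau\to\tau_*$,
\[
g_*^{-m-1}\det H\ \longrightarrow\ \text{const}\cdot x^{m-1}(x^2-x-b^2s^2)
\]
locally uniformly in $(s,x)\in\CC^2$, with a nonzero constant. Let $x_\tau(s)$ be the given branch in these variables. It is a zero of $\det H$ for small $s$, and $x_\tau(0)=1$. The root
\[
x_+(s)=\tfrac12\big(1+\sqrt{1+4b^2s^2}\big)
\]
of the limit is simple on each disk $|s|\le r<1/(2b)$. By Rouch\'e's theorem, for $\tau$ near $\tau_*$ there is exactly one zero close to $x_+(s)$ on that disk. It is holomorphic in $s$, equals $1$ at $s=0$, and tends to $x_+$. It therefore continues $x_\tau$, and the lower limit in statement 2 is at least $1/(2b)$.

Suppose that, along a sequence $\tau\to\tau_*$, the functions $x_\tau$ are holomorphic in a disk $|s|<r$ with $r>1/(2b)$. Follow a ray from $s=0$. As long as $|z-\mu'|<1$, the branch remains a zero of $\det H$, by the identity theorem. Every such zero is within $\|\Sigma\|=O(|g_*|)$ of an eigenvalue of $D$. By continuity, the branch stays within $O(|g_*|)$ of $\mu'$. Thus the $x_\tau$ are uniformly bounded. By Montel's theorem, a subsequence converges to a holomorphic function $x$ on $|s|<r$, and $x=x_+$ near $0$. Then $(2x-1)^2=1+4b^2s^2$ throughout the disk. This is impossible, because the right side has simple zeros there.

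For statement 3, let $r_0$ be the radius of the ball. Normalize the radial Neumann eigenfunction $\psi$ by $\psi=1$ on $\Gamma$. Then $\nabla\psi=0$ on $\Gamma$, so $\kk\cdot\nabla\psi$ is a Dirichlet eigenfunction for $\mu'$. There is no radial Dirichlet eigenfunction for $\mu'$, since it would be a multiple of $\psi$. Averaging over rotations shows that all the Dirichlet eigenfunctions for $\mu'$ have mean zero and are orthogonal to $\psi$. Hence $\psi_0=\psi$. Since $\int_P\psi=0$, we get $\beta(\mu')=\mu'>0$.

Let $\varphi$ be the $L^2$-normalized multiple of $\kk\cdot\nabla\psi$. Its normal derivative is a multiple of $\kk\cdot\nn$. The Rellich identity \eqref{rellich}, with $Z$ the position vector from the center, gives
\begin{equation}\label{ball}
\int_\Gamma|\dn\varphi|^2=\frac{2\mu'}{r_0},\qquad \int_P\psi_0^2=\frac n2|P| .
\end{equation}
In particular, $\beta'(\mu')\le C$. The divergence theorem and the equation for $\psi_1$ give
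\[
\int_\Gamma\ell\,\kk\cdot\nn=|P|-\int_\Pc\kk\cdot\nabla\psi_1=|P|+\int_\Pc|\nabla\psi_1|^2\ge|P| .
\]
Taking $\varphi_1=\varphi$, we obtain $b\ge|b_1|\ge c\sqrt{\mu'}$. Finally, $g=|g_*|$ for $\tau$ near $\tau_*$, and $\tau_*^2\ge\mu'\ge\nu_1$. So the radius $R_\eta/\tau$ in $\rho$ is at most $g/(b\tau)\le CR$.
\end{proof}

Thus the radius of the series in \cite{FLS} really does tend to zero at such a crossing, and the evenness in their Theorem~3 fails at the crossing itself. Statement 1 of Theorem~\ref{t:cell} shows that the radius for the matrix $\Sigma$ stays bounded below there.

\section{Eigenvalues and band edges}

Let $\delta>0$. Number all eigenvalues in increasing order, with multiplicity. Let $z_j(\delta,\theta)$ be those of \eqref{weak}, $z_j^0(\delta,\theta)$ those of $A(E(\theta)/\delta,f_\theta)$, and $\nu_j^*$ those of $A(0,f_0)$. The limit spectrum of \cite{HL,Z} is $\bigcup_j[\nu_j^*,\nu_j]$.

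\begin{theorem}\label{t:bands}
If $\delta(1+\nu_j)<c$, then
\begin{equation}\label{eig}
0\le z_j^0(\delta,\theta)-z_j(\delta,\theta)\le C\delta(1+\nu_j)\qquad\forall\,\theta\in\cB,
\end{equation}
and the edges of the $j$th band satisfy
\[
0\le\nu_j^*-\min_\theta z_j(\delta,\theta)\le C\delta(1+\nu_j),\qquad
0\le\nu_j-\max_\theta z_j(\delta,\theta)\le C\delta(1+\nu_j).
\]
For a ball, the bound \eqref{eig} is optimal in both $\delta$ and $\nu_j$.
\end{theorem}

\begin{proof}
Let $f$ be as in Section~\ref{s:incl}, and let $t_0\ge0$. Let $\mathcal W$ be a closed subspace of $H^1(\Pc)$ on which $\|w\|_{H^1}\le C\|\nabla w\|$. Consider the quotient
\[
\frac{q(X,X)+\delta^{-1}\|\nabla w\|^2}{\|X\|^2+\|w\|^2},\qquad w\in\mathcal W,\quad [X]=w|_\Gamma .
\]
Let $\lambda$ be its $j$th min-max value, and let $\lambda^0$ be the $j$th eigenvalue of $A(t_0,f)$. Restriction to $w=0$ gives $\lambda\le\lambda^0$. Restriction to $H^1_0(P)$ gives $\lambda^0\le\nu_j$. We claim that
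\begin{equation}\label{compare}
\lambda^0\le\lambda+C\delta K^2,\qquad K^2=1+\lambda .
\end{equation}

Put $\iota=(Kw|_\Gamma,0)$ and $X_w=S(\lambda)\iota$, and write $X=Y+X_w$, so that $[Y]=0$. Let $q_\lambda=q-\lambda(\cdot,\cdot)$. By \eqref{green1}, \eqref{resid} and $\Pi X_w=0$,
\[
q_\lambda(X_w,Y)=(B^*\iota,Y),\qquad q_\lambda(X_w,X_w)=\la T(\lambda)\iota,\iota\ra .
\]
Since $\|\iota\|\le CK\|\nabla w\|$ and $\delta K^2<c$, it follows that
\begin{align*}
q_\lambda(X,X)+\delta^{-1}\|\nabla w\|^2-\lambda\|w\|^2
&\ge q_\lambda(Y,Y)-CK\|\nabla w\|\,\|Y\|+(\delta^{-1}-CK^2)\|\nabla w\|^2\\
&\ge q_\lambda(Y,Y)-C\delta K^2\|Y\|^2+(2\delta)^{-1}\|\nabla w\|^2 .
\end{align*}
The left side is nonpositive on the span of the first $j$ eigenvectors of the quotient. On that span, the map $(X,w)\mapsto Y$ is therefore injective, and $q(Y,Y)\le(\lambda+C\delta K^2)\|Y\|^2$. The min-max principle gives \eqref{compare}.

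We use this three times. The choice $\mathcal W=\mathcal W_\theta$, $f=f_\theta$, $t_0=E(\theta)/\delta$ gives \eqref{eig}.

Next take $f=f_0$, $t_0=0$, and let $\mathcal W$ consist of all functions of mean zero in $H^1(\Pc)$. The quotient is then that of \eqref{weak} with Neumann conditions on $\partial Q$. As in \cite{HL}, its $j$th eigenvalue is a lower bound for every $z_j(\delta,\theta)$. Together with $z_j(\delta,0)\le\nu_j^*$, this gives the estimate for the lower edge.

Finally take $\theta=(\pi,\dots,\pi)$, for which $E(\theta)>0$, and let $\mathcal W=H^1_\theta(\Pc)$, $f=0$ and $t_0>\nu_j$. The variable $\alpha$ decouples, so $\lambda^0=\nu_j$ and $\lambda=z_j(\delta,\theta)$. Since $z_j\le\nu_j$ on all of $\cB$, this gives the estimate for the upper edge.

For optimality, take $\theta=0$, and let $\mu'$ and $\varphi$ be as in \eqref{ball}. Use Theorem~\ref{t:main} with $t=t_0=0$. As in \eqref{first}, the first-order shifts of $\mu'$ are the eigenvalues of the form $-\delta\la M(0,0)\dn u,\dn u'\ra$ on its eigenspace. Now $\la M(0,0)\kk\cdot\nn,\kk\cdot\nn\ra>0$, because $\kk\cdot\nn$ is nonzero and has integral zero. By \eqref{ball}, one of the shifts is at most $-c\delta\mu'$. Since $\beta(\mu')\neq0$, the corresponding index has $\nu_{j-1}\le\nu_j^*=\mu'\le\nu_j$, and $\nu_j\le C\mu'$ because the ratios $\nu_j/\nu_{j-1}$ are bounded. Hence the difference in \eqref{eig} is at least $c\delta\nu_j$ for small $\delta$.
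\end{proof}

\section{Negative material coefficient}

Theorems \ref{t:main}--\ref{t:cell} apply to both signs. For the negative sign, real frequencies have $z\le0$. There the branch is far from the rest of the spectrum, and \eqref{R} can be improved. On $(-\infty,0]$ we have $1\le\beta'\le C$ and $\beta(0)=0$. So the equation $\beta(z_0)=-\tau^2a$ has one root $z_0\le0$, and $c\tau^2\le|z_0|\le\tau^2$. A radius that is uniform in the wavevector is asserted in \cite[\S6]{FLS}. The next theorem gives a precise form of that assertion.

\begin{theorem}\label{t:neg}
For the negative sign, the eigenvalue with leading term $z_0$, and its field normalized by $\alpha=1$, are power series that converge for $|\rho|<c/(1+\tau)$. In particular, for $\tau\ge1$ the radius in $\eta$ is bounded below independently of the wavevector.
\end{theorem}

\begin{proof}
Let $\Lambda(z):H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)$ be the Dirichlet-to-Neumann map of $\Delta+z$ in $P$. For $\Real z\le\nu_1/2$ we have $|z|\le|\nu_j-z|$ for all $j$. The solution with boundary values $h$ thus has $L^2$ norm at most $C\|h\|_{H^{1/2}}$. Consequently $\|\Lambda(z)\|\le C(1+|z|)$.

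Put $r=(\nu_1+|z_0|)/2$, which is comparable to $(1+\tau)^2$, and put $x=(1+\tau)|\rho|<c$. On the disk $|z-z_0|\le r$ we have $\Real z\le\nu_1/2$, $\|\Lambda\|\le Cr$, and $|\epsilon z|+\|\epsilon M\Lambda\|\le Cx^2$. The first and third equations of \eqref{sys} give $u|_\Gamma=\alpha(1+\epsilon M\Lambda)^{-1}f_\theta$. A nonzero solution therefore exists exactly when
\[
\Phi(\rho,z):=t-z+\la\Lambda(1+\epsilon M\Lambda)^{-1}f_\theta,f_{\bar\theta}\ra=0 .
\]
We have $\beta(z)=z-\la\Lambda f_0,f_0\ra$ and $|t-t_0|\le Crx^2$. Hence $|\Phi-(\beta(z_0)-\beta(z))|\le Crx$. By \eqref{beta},
\[
\frac{\beta(z)-\beta(z_0)}{z-z_0}=1+\frac1{|\Pc|}\sum_j\frac{\nu_j^2m_j^2}{(\nu_j-z)(\nu_j-z_0)},
\]
and this has real part at least $1$ on the disk. For $x<c$, Rouch\'e's theorem gives exactly one zero of $\Phi$ in the disk. The zero and its field are holomorphic in $\rho$.
\end{proof}

\section{Appendix}

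We use two published facts. Let $\Omega$ be a bounded Lipschitz open set, and let $u\in H^1(\Omega)$ with $\Delta u\in L^2(\Omega)$.
\begin{itemize}
\item[(N)] (Ne\v cas; see \cite[Theorem 4.24]{McL}.) We have $u|_{\partial\Omega}\in H^1(\partial\Omega)$ if and only if $\dn u\in L^2(\partial\Omega)$. In that case
$\|u\|_{H^1(\partial\Omega)}\le C_\Omega(\|\dn u\|_{L^2(\partial\Omega)}+\|u\|_{H^1(\Omega)}+\|\Delta u\|_{L^2(\Omega)})$.
\item[(D)] (Costabel and Dauge \cite{CD}; see also \cite[Appendix A]{MS}.) The space $C^\infty(\overline\Omega)$ is dense among the functions satisfying the equivalent conditions in (N), for the sum of the four norms that appear there.
\end{itemize}

\subsection{Bounds in the host: proof of Lemma \ref{l:host}}

Let $E_*>0$ be the first nonzero Neumann eigenvalue of the connected domain $\Pc$, with no periodicity imposed. By the min-max principle, the second eigenvalue on $H^1_\theta(\Pc)$ is at least $E_*$. Hence $\|\nabla w\|^2\ge E_*\|w\|^2$ on $\mathcal W_\theta$. This gives the assertions about $W$ for real $\theta$ and $|p|\le E_*/2$. The test function $e^{i\theta\cdot y}$ gives $E(\theta)\le|\theta|^2$, so $e_\theta$ is bounded in $H^1$. Multiply $e_\theta$ by a function in $C_c^\infty(Q)$ that equals $1$ near $\overline P$. The product has zero Neumann data on $\partial\Pc$, and its Laplacian is bounded in $L^2$. By (N), $\|f_\theta\|_{H^1(\Gamma)}\le C$.

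For complex $\theta$, the form $\int_\Pc(\nabla+i\theta)v\cdot(\nabla-i\theta)\bar v'$ defines an operator $\mathsf N(\theta)$ from $\Hper(\Pc)$ to its dual. It is polynomial in $\theta$. On the circle $|p'|=3E_*/4$, the operator $\mathsf N(0)-p'$ is invertible. By a Neumann series, so is $\mathsf N(\theta)-p'$ for $|\theta|<c$. The Riesz projection $\Pi_\theta$ for this circle is holomorphic and has rank one. Its eigenvalue continues $E(\theta)$, and we take
\[
e_\theta=\frac{e^{i\theta\cdot y}\,\Pi_\theta1}{(\Pi_\theta1,1)^{1/2}},\qquad
W(p,\theta)\varphi=\frac{e^{i\theta\cdot y}}{2\pi i}\oint(\mathsf N(\theta)-p')^{-1}(e^{-i\theta\cdot y}\varphi)\,\frac{dp'}{p'-p}.
\]
For real $\theta$, these are a normalized eigenfunction and the reduced resolvent defined earlier.

Complex conjugation shows that $E$ is even. Differentiating the eigenvalue equation at $\eta=0$ shows that the periodic factor of $e_{\eta\kk}$ has derivative $if_0\psi_1$. Substitution into $E=\int_\Pc|\nabla e_\theta|^2$ then gives \eqref{hostexp}. The bound $E\le|\theta|^2$ gives $a\le1$. Finally, $\ell$ is not constant, because $\psi_1$ is periodic and $\kk\cdot y$ is not. So $a$ is positive, and it is continuous on the unit sphere. \qed

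\subsection{Bounds in the inclusion: proof of Lemma \ref{l:quasi}}

For a smooth real vector field $Z$, real $\lambda$, and $v\in C^\infty(\overline P)$, the divergence theorem gives Rellich's identity
\begin{multline}\label{rellich}
2\Real\int_P(Z\cdot\nabla\bar v)(\Delta+\lambda)v
=\int_\Gamma\Big[(Z\cdot\nn)\big(|\dn v|^2-|\nabla_\Gamma v|^2+\lambda|v|^2\big)+2\Real(Z\cdot\nabla_\Gamma\bar v)\dn v\Big]\\
+\int_P\Big[(\nabla\cdot Z)\big(|\nabla v|^2-\lambda|v|^2\big)-2\Real\sum_{i,j}\partial_iZ_j\,\partial_iv\,\partial_j\bar v\Big].
\end{multline}
By (N) and (D), it holds whenever $v\in H^1(P)$, $\Delta v\in L^2(P)$ and $v|_\Gamma\in H^1(\Gamma)$. Since $P$ is Lipschitz, we can choose $Z$ with $Z\cdot\nn\ge c$ almost everywhere. Young's inequality then gives
\begin{equation}\label{necas}
\|\dn v\|^2_{L^2(\Gamma)}\le C\Big(K^2\|v\|^2_{H^1(\Gamma)}+\|\nabla v\|^2+K^2\|v\|^2+\|(\Delta+\lambda)v\|^2\Big).
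\end{equation}
For $\lambda>0$, this is a form of \cite[Lemma 3.5]{Sp}.

Let $Y=(v,\alpha)\in\dom A$, and put $\mathsf m=K\|Y\|+\|(A-\lambda)Y\|$. Then $v|_\Gamma=\alpha f\in H^1(\Gamma)$, and integration by parts gives
\[
\|\nabla v\|^2=\lambda\|v\|^2-\int_P\bar v(\Delta+\lambda)v+\la\dn v,\alpha f\ra
\le C\mathsf m^2+C\mathsf m\|\dn v\|_{L^2(\Gamma)} .
\]
Inserting this into \eqref{necas} and absorbing the last term, we get $\|\dn v\|_{L^2(\Gamma)}\le C\mathsf m$. The scalar component of $(A-\lambda)Y$ is $(t_0-\lambda)\alpha+\la\dn v,f\ra$. It follows that $(K^2+|t_0|)|\alpha|\le CK\mathsf m$, that is, $|\alpha|\le C\chi^2\mathsf m/K$. Since $\chi\le1$, the two estimates give $\|GY\|\le C\mathsf m/K$. \qed

\end{document}
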